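# High-Dimensional Asymptotics of Optimal Prediction for Arbitrary Designs: Regression and Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Bayes risk of high-dimensional prediction under random effects for every deterministic design of bounded operator norm. No independence, invariance or incoherence is required of the design. For linear regression, the effects may have any law that becomes strongly log-concave after Gaussian smoothing at a scale set by the norm of the design. For logistic classification, the effects are Gaussian and the signal strength is arbitrary. In both cases the Bayes risk is given by a ridge regression formula, in which non-Gaussian effects change the penalty and binary labels change the weights. The new penalty and weights are approximately sparse matrices. They are determined by closed equations that couple the design to a sparse reference problem, and these equations have an asymptotically unique sparse solution. Deterministic equivalents for ridge regression therefore yield formulas for the optimal nonlinear predictor.

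## 1 Introduction

Consider a statistician who holds a design matrix $X\in\mathbb R^{n\times p}$ and responses that depend on $Xw$, and who must predict the response at a new point. When $p$ is comparable to $n$, some hypothesis on $w$ is needed. Dobriban and Wager (2018) took the coordinates of $w$ to be small random effects. They found that optimally tuned ridge regression has limiting risk $1/(\lambda^*v(-\lambda^*))$, where $v$ is the Stieltjes transform of the limiting spectrum of $XX^\top$. They proposed random effects as the basis for a general theory of dense prediction, and asked how much their results depend on assumptions such as independence across samples.

Ridge regression is optimal for Gaussian effects and Gaussian responses. Otherwise the optimal predictor is nonlinear, and its risk is a $p$-dimensional posterior integral. This integral has been evaluated for several random matrix ensembles, by methods that use the randomness of $X$. Designs met in practice need not resemble any such ensemble. A genotype matrix, for example, combines strong correlations between nearby markers and between relatives with a great many weak correlations.

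We show that randomness of the effects is enough. The design can be any matrix of bounded norm.

### 1.1 Overview of Results

Write $A=X^\top X$, and let $M(A)$ be the expected posterior covariance of $w$ in the linear model. Define $Q(A)$ by
$$M(A)=(A+Q(A))^{-1}.$$
For Gaussian effects, $Q(A)=\lambda^*I$. Our first result identifies $Q(A)$ for non-Gaussian effects.

**Theorem (informal statement).** *For every design, $Q(A)$ is approximately sparse. There is an approximately sparse matrix $L$, asymptotically unique, such that*
$$(A+Q(L))^{-1}\quad\text{and}\quad(L+Q(L))^{-1}\quad\text{have the same large entries.}$$
*Every solution $L$ satisfies $Q(L)\approx Q(A)$. For test features with second moment $\Sigma/n$, the Bayes risk is*
$$1+n^{-1}\operatorname{tr}\big[\Sigma\,(X^\top X+Q(L))^{-1}\big]+o(1).$$

The design enters this equation only through a ridge resolvent. The law of the effects enters only through the sparse problem $L$, which reduces to posterior integrals of bounded dimension.

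**Theorem (informal statement).** *For every design, logistic labels leave the same expected posterior covariance for Gaussian effects as a linear model with an approximately sparse noise covariance $\Omega$. The matrix $\Omega$ is determined by a sparse reference problem through two equations of the same kind, and it determines the Bayes classification error.*

The results have two limitations. The regression theorem covers strongly log-concave effects at every signal strength, but discrete and spike-and-slab effects only below an explicit signal strength. It therefore does not describe first-order phase transitions. Also, our error terms are uniform over designs, but we give no rate for them.

### 1.2 A First Example

Let $H$ be a Sylvester–Hadamard matrix, normalized so that $H^2=I$. Fix positive semidefinite $d\times d$ matrices $A_\pm$, and let
$$A=I\otimes\frac{A_++A_-}{2}+H\otimes\frac{A_+-A_-}{2}.$$
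The features form strongly correlated groups of size $d$. Correlations between groups are individually small, but their total size is comparable to that of the correlations within groups.

Try $L=I\otimes\ell$, for which $Q(L)=I\otimes Q(\ell)$. Then
$$(A+Q(L))^{-1}=\sum_\pm\tfrac12(I\pm H)\otimes(A_\pm+Q(\ell))^{-1}.$$
Since $H$ has no large entries, our equation becomes
$$(\ell+Q(\ell))^{-1}=\tfrac12(A_++Q(\ell))^{-1}+\tfrac12(A_-+Q(\ell))^{-1}.$$
This involves only a regression with $d$ coefficients, and has a solution by Brouwer's theorem. Under Assumption B below, the Bayes estimation error per coefficient converges to $d^{-1}\operatorname{tr}M(\ell)$. For $d=1$ we obtain the replica equation for a two-point spectrum. For $A_+=A_-$ we obtain independent groups.

### 1.3 Related Work

The closest results for deterministic matrices concern convex estimators and iterative algorithms. Dudeja, Sen and Lu (2022) prove universality for randomly signed designs in which every power of $X^\top X$ is entrywise within $p^{-1/2+\epsilon}$ of a multiple of the identity. Wang, Zhong and Fan (2024) and Gorini, Jones, Kunisky and Pesenti (2026) prove universality of first-order methods for further classes of matrices. To our knowledge, the Bayes risk has not been characterized for arbitrary designs in this regime. Sections 2.3 and 3.3 review what is known about it.

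The form of our equations comes from physics. With diagonal $L$ they are averaged versions of the adaptive TAP and expectation consistent equations of Opper and Winther (2001, 2005). With block-diagonal $L$ they resemble cellular dynamical mean-field theory (Georges et al., 1996; Kotliar et al., 2001), where $Q$ is called the self-energy and its locality is postulated. We prove locality, with a sparsity pattern that adapts to the design. A related phenomenon for random matrices is freeness over the diagonal (Au et al., 2021).

Our proofs use the covariance representation of Helffer and Sjöstrand (1994), in its dynamical form, and a Gaussian smoothing step like that of Bauerschmidt and Bodineau (2019).

### 1.4 Basics and Notation

All objects belong to a sequence of problems, whose index we suppress. We write $\|\cdot\|$ for the Euclidean and operator norms, and call a sequence of matrices *bounded* if its operator norms are bounded. The set of symmetric matrices with spectrum in $[u,v]$ is $\mathcal S[u,v]$. Positive constants $c,C$ may change from line to line.

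**Assumption A (arbitrary design).** *The matrix $X$ is deterministic, and $\|X\|^2\le a$ for a fixed $a>0$.*

For a random design, the results apply conditionally on $X$. In statements about prediction we also assume that $n\to\infty$, that $p\le Cn$, and that the test point $x_0$ is independent of everything else, with $\mathbb E x_0x_0^\top=\Sigma/n$ for a bounded $\Sigma$. The other statements do not require the dimensions to diverge.

For $N\times N$ matrices, put $|T|_F=N^{-1/2}\|T\|_F$, and write $T\approx T'$ if $|T-T'|_F\to0$. A matrix is *$k$-sparse* if each row and column has at most $k$ nonzero entries.

**Definition.** A bounded sequence $T$ is *local* if for every $\epsilon>0$ there are $k$ and $k$-sparse matrices $T'$ with $\limsup|T-T'|_F\le\epsilon$. A bounded sequence $\Gamma$ is *diffuse* if $N^{-1}\sum_{i,j}\Gamma_{ij}^4\to0$. We write $T\sim T'$ if $T-T'$ is diffuse.

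Thus $T\sim T'$ says that $T$ and $T'$ have the same large entries. It is much weaker than $T\approx T'$: the matrix $H$ above is diffuse, although $|H|_F=1$.

We use two known identities (Payaró and Palomar, 2009; Reeves, Pfister and Dytso, 2018). Let a vector $x$ with finite fourth moments be observed through $J^{1/2}x+z$, with $z$ standard Gaussian. Let $\mathcal I$ be the mutual information and $S$ the posterior covariance. As $J\succeq0$ varies,
$$d\mathcal I=\tfrac12\operatorname{tr}(\mathbb ES\,dJ),\qquad d\,\mathbb ES=-\mathbb E[S\,dJ\,S].\tag{1}$$

## 2 Bayes Risk of Linear Regression

We observe $y=Xw+\varepsilon$, where $\varepsilon\sim\mathcal N(0,I)$ is independent of $w$.

**Assumption B (random effects).** *The $w_j$ are i.i.d. from a fixed centered law with variance $1/\lambda^*\in(0,\infty)$. For some $0<\tau<1/a$ and an independent standard Gaussian $\xi$,*
$$\sup_x\operatorname{Var}(w_1\mid w_1+\sqrt\tau\,\xi=x)<\tau.$$

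Equivalently, $w_1+\sqrt\tau\xi$ has a strongly log-concave density. The assumption holds for every $a$ if $w_1$ is strongly log-concave. It holds for every law on $[-b,b]$ if $ab^2<1$, and for spike-and-slab laws with a Gaussian slab if $a$ is small enough.

The mutual information $\mathcal I(A)$ between $w$ and $y$, and the matrix $M(A)=\mathbb E\operatorname{Cov}(w\mid y)$, depend on $X$ only through $A=X^\top X$. Put $Q(A)=M(A)^{-1}-A$. The smallest mean squared error with which $x_0\cdot w+\varepsilon_0$ can be predicted is
$$R^*(X)=1+n^{-1}\operatorname{tr}\Sigma M(A).$$

**Theorem 2.1.** *Under Assumptions A and B, the following hold.*

1. *The sequence $Q(A)$ is local and lies in $\mathcal S[\lambda^*,C]$.*
2. *Let $L\in\mathcal S[0,a]$ be any sequence, local or not, and put $Q=Q(L)$. Suppose that*
$$(A+Q)^{-1}\sim(L+Q)^{-1}.\tag{2}$$
*Then $Q(A)\approx Q$ and $M(A)\approx(A+Q)^{-1}$. Moreover,*
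$$R^*(X)=1+n^{-1}\operatorname{tr}\Sigma(A+Q)^{-1}+o(1),$$
$$\mathcal I(A)=\mathcal I(L)+\tfrac12\log\frac{\det(A+Q)}{\det(L+Q)}+o(p).$$
3. *Every subsequence has a further subsequence along which (2) has a local solution $L\in\mathcal S[0,a]$. Any two local solutions satisfy $L\approx L'$.*

Subsequences appear because we assume no convergence of the designs.

*Proof outline.* Let $S=\operatorname{Cov}(w\mid y)$ and $Z=M^{-1}(S-M)M^{-1}$. By (1),
$$dQ=\mathbb E\big[Z\,(M\,dA\,M)\,Z\big].\tag{3}$$
The main estimate, proved in Section 5, says that $Q$ is local and that $\mathbb E[Z\Gamma Z]\approx0$ for every symmetric diffuse $\Gamma$. We join $L$ to $A$ by interpolating linearly between the two resolvents in (2). Along this path $M\,dA\,M$ is diffuse, up to an error proportional to the change in $Q$ so far. Gronwall's inequality then shows that $Q$ stays asymptotically constant. Section 6 gives the details.

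### 2.1 The Size of the Reference Problem

The theorem has a finite-sample form. Let $\Delta(A,L)$ be $p^{-1}$ times the sum of the fourth powers of the entries of $(A+Q(L))^{-1}-(L+Q(L))^{-1}$.

**Corollary 2.2.** *Under Assumption B, for every $\epsilon>0$ there are $\delta>0$ and $k$ with the following properties, for all $p$ and all $A\in\mathcal S[0,a]$. Some $k$-sparse $L\in\mathcal S[0,a]$ has $\Delta(A,L)\le\delta$. Every $L\in\mathcal S[0,a]$ with $\Delta(A,L)\le\delta$ satisfies*
$$|M(A)-(A+Q(L))^{-1}|_F\le\epsilon.$$

A sparse problem in turn breaks into problems whose size does not depend on $p$.

**Proposition 2.3.** *Under Assumption B, let $L\in\mathcal S[0,a]$ be $k$-sparse. Let $L_\Lambda$ be its principal submatrix on the indices within distance $r$ of $i$ in the graph of $L$. The $i$-th rows of $M(L)$ and $M(L_\Lambda)$, the latter padded with zeros, are within Euclidean distance $Ce^{-cr/k}$.*

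### 2.2 Ridge Regression Determines the Bayes Risk

Designs that are equally informative about all Gaussian effects with sparse precision matrix are equally informative about non-Gaussian effects.

**Corollary 2.4.** *Under Assumption B, let $A,A'\in\mathcal S[0,a]$. Suppose that*
$$\log\det(A+Q)-\log\det(A'+Q)=o(p)$$
*for all $k,c,C$ and all $k$-sparse sequences $Q\in\mathcal S[c,C]$. Then $M(A)\sim M(A')$, $\operatorname{tr}M(A)=\operatorname{tr}M(A')+o(p)$, and $\mathcal I(A)=\mathcal I(A')+o(p)$.*

Known resolvent approximations can be inserted directly into (2). We illustrate with the model of Dobriban and Wager, in which the features are non-Gaussian and their covariance is arbitrary.

**Corollary 2.5.** *Let $X=n^{-1/2}U\Sigma^{1/2}$, where the entries of $U$ are i.i.d. from a fixed law with mean zero, variance one and finite twelfth moment. Suppose that $p/n\to\gamma\in(0,\infty)$, that $\limsup\|\Sigma\|(1+\sqrt\gamma)^2<a$, and that Assumption B holds. The equation*
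$$1/\kappa=1+n^{-1}\operatorname{tr}\Sigma M(\kappa\Sigma)$$
*has a solution $\kappa\in(0,1]$. For any such solution, $R^*(X)-1/\kappa\to0$ in probability.*

For Gaussian effects, $M(\kappa\Sigma)=(\kappa\Sigma+\lambda^*I)^{-1}$. The equation is then the Silverstein equation for $\kappa=\lambda^*v(-\lambda^*)$, and we recover their formula.

### 2.3 Related Work for Bayesian Linear Regression

For designs with i.i.d. Gaussian entries, the replica formula of Tanaka (2002) was proved by Reeves and Pfister (2019) and Barbier et al. (2019). These results cover phase transitions, which ours do not. For rotationally invariant designs, the formula conjectured by Takeda, Uda and Kabashima (2006) and Tulino et al. (2013) is the case of Theorem 2.1 with scalar $L$. Li, Fan, Sen and Wu (2024) prove it under a high-temperature condition. Lahiry and Tieplova (2026) study time series covariates.

For fixed designs, Mukherjee and Sen (2022) justify the naive mean-field approximation when the off-diagonal part of $A$ is negligible in $|\cdot|_F$. The reference problem $\kappa\Sigma$ of Corollary 2.5 parallels the one found for the lasso with Gaussian designs by Celentano, Montanari and Wei (2023).

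## 3 Logistic Classification

Since the features are arbitrary, we model the labels given the features. Let $s(x)=1/(1+e^{-x})$.

**Assumption C (random effects in classification).** *The effects are $w\sim\mathcal N(0,I)$. Given $w$, the labels $y_i\in\{0,1\}$ are independent, with $\mathbb P(y_i=1\mid w)=s((Xw)_i)$.*

### 3.1 High-Dimensional Asymptotics

A *reference problem* is a pair $(V,B)$ of bounded positive semidefinite $n\times n$ matrices. In it we observe an offset $m\sim\mathcal N(0,V)$ and independent labels $y_i\sim\mathrm{Bernoulli}(s(x_i))$, where $x\sim\mathcal N(m,B)$. Define
$$g=\mathbb E[y-s(x)\mid m,y],\qquad T=\mathbb E\,gg^\top,\qquad\Omega(V,B)=T^{-1}-B.$$

The actual problem is the pair $(0,K)$, with $K=XX^\top$. There, integration by parts gives $\mathbb E[w\mid y]=X^\top g$. Hence
$$\mathbb E\operatorname{Cov}(w\mid y)=I-X^\top TX=\big(I+X^\top\Omega(0,K)^{-1}X\big)^{-1}.\tag{4}$$
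This is the posterior covariance of a linear model with noise covariance $\Omega(0,K)$.

**Theorem 3.1.** *Under Assumptions A and C, with $a$ arbitrary, the following hold.*

1. *The sequence $\Omega(0,K)$ is local and lies in $\mathcal S[2,C]$.*
2. *Let $(V,B)$ be any reference problem, and put $\Omega=\Omega(V,B)$. Suppose that*
$$K\sim V+B,\qquad(K+\Omega)^{-1}\sim(B+\Omega)^{-1}.\tag{5}$$
*Then $\Omega(0,K)\approx\Omega$. For $x_0\sim\mathcal N(0,\Sigma/n)$, the Bayes classification error is*
$$\mathbb E\,s\big(-\sqrt q\,|\xi_1|+\sqrt r\,\xi_2\big)+o(1),$$
*where $\xi_1,\xi_2$ are independent standard Gaussians and*
$$r=n^{-1}\operatorname{tr}\Sigma(I+X^\top\Omega^{-1}X)^{-1},\qquad q=n^{-1}\operatorname{tr}\Sigma-r.$$
3. *Every subsequence has a further subsequence along which (5) has a solution with $V$ and $B$ local. Such a solution is unique up to $\approx$.*

### 3.2 The Scalar Case

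Suppose that the spectrum of $K$ converges to a law with moments $\mu_j$ and Stieltjes transform $v$, and that $K^j\sim\mu_jI$ for all $j$. Polynomial approximation gives $(K+\lambda I)^{-1}\sim v(-\lambda)I$. With $B=bI$, $V=(\mu_1-b)I$ and $\Omega=\lambda I$, equations (5) become
$$v(-\lambda)=\frac1{b+\lambda}=\mathbb E\,\frac{P'(m)^2}{P(m)(1-P(m))},$$
where $m\sim\mathcal N(0,\mu_1-b)$ and $P(m)=\mathbb E_\xi\,s(m+\sqrt b\,\xi)$.

A solution exists. Indeed, $b(\lambda)=1/v(-\lambda)-\lambda$ lies in $[0,\mu_1]$, and $\lambda\mapsto\Omega(\mu_1-b(\lambda),b(\lambda))$ is continuous with values in $[2,C]$. Binary labels are then worth exactly as much as Gaussian responses of noise variance $\lambda$, as measured by posterior covariance. Theorem 3.1 says what replaces $\lambda$ when some samples are strongly correlated.

### 3.3 Related Work for Classification

Barbier et al. (2019) give the Bayes error of generalized linear models with i.i.d. designs. Sáenz and Sur (2026) describe posterior marginals for random designs. For general kernels, the adaptive TAP equations and the variational theory of Malzahn and Opper (2002) give approximations with one set of parameters per sample. These correspond to diagonal reference problems.

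# Supplement

Section 4 collects facts about local and diffuse matrices, and Section 5 proves the main estimate. Sections 6 and 7 treat regression and classification.

## 4 Local and Diffuse Matrices

**Lemma 4.1.**

*(a) Sums and products of local sequences are local. If $T\in\mathcal S[u,v]$ is local, with $u<v$, then $f(T)$ is local for every continuous $f$ on $[u,v]$, and the sparse approximants of $T$ can be chosen in $\mathcal S[u,v]$.*

*(b) A bounded $\Gamma$ is diffuse if and only if $\operatorname{tr}(T\Gamma)=o(N)$ for every local $T$. Hence a product of a local and a diffuse sequence, in either order, is diffuse, and a sequence that is both local and diffuse is $\approx0$.*

*(c) If $U\in\mathcal S[0,C]$, then along a subsequence there is a local $U_0\in\mathcal S[0,C]$ with $U_0\sim U$.*

*(d) If $A\in\mathcal S[0,a]$ and $Q\in\mathcal S[c,C]$ is local, then along a subsequence there is a local $L\in\mathcal S[0,a]$ with $(L+Q)^{-1}\sim(A+Q)^{-1}$.*

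*(e) Suppose that $\|Tu\|_\infty\le C\|u\|_4^\theta$ for all $\|u\|\le1$, where $\theta\in(0,1]$. Then $\operatorname{tr}(T\Gamma)=o(N)$ for every diffuse $\Gamma$. If $T$ is also bounded, it is local.*

*Proof.* (a) A $k$-sparse approximant $T'$ can be taken to agree with $T$ on its support. Then $\|T'\|\le k\|T\|$ by Schur's test. For products, write
$$T_1T_2-T_1'T_2'=(T_1-T_1')T_2+T_1'(T_2-T_2'),$$
and choose $T_1'$ before $T_2'$. Continuous functions follow by polynomial approximation.

Let $\Pi$ clip the eigenvalues of a symmetric matrix to $[u,v]$. This is the Frobenius projection onto $\mathcal S[u,v]$, so $|\Pi(T')-T|_F\le|T'-T|_F$ for a symmetric approximant $T'$. On $[-k\|T\|,k\|T\|]$, the clipping function can be uniformly approximated by polynomials with values in $[u,v]$. Applying such a polynomial to $T'$ proves the last claim.

(b) For bounded $k$-sparse $T$, Hölder's inequality gives $|\operatorname{tr}(T\Gamma)|\le C(kN)^{3/4}(\sum\Gamma_{ij}^4)^{1/4}$. Cauchy–Schwarz extends the conclusion to local $T$. Conversely, the entries of $\Gamma^\top$ that exceed $\delta$ in modulus form a bounded $C\delta^{-2}$-sparse matrix. Testing against it gives $\sum\Gamma_{ij}^4\le C\delta^2N+o(N)$.

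(c) This is a subsequence splitting argument of Kadec–Pełczyński type. Let $U^{(k)}$ keep the entries of $U$ that exceed $1/k$ in modulus. Pass to a subsequence along which $|U^{(k)}|_F^2\to e_k$ for every $k$, and let $e=\lim_ke_k$. Let $U^*=U^{(k)}$ with $k\to\infty$ so slowly that $|U^*|_F^2\to e$. Then $|U^*-U^{(k)}|_F^2\to e-e_k$ for each fixed $k$, and the largest entry of $U-U^*$ tends to zero.

Let $U_0=\Pi(U^*)$, with clipping to $[0,C]$. It is local, since $\Pi$ is a contraction and each $\Pi(U^{(k)})$ is local. The projection inequality gives
$$\|U^*-U_0\|_F^2\le\operatorname{tr}[(U^*-U_0)(U^*-U)].$$
The first factor on the right is approximable in $|\cdot|_F$ by bounded sparse matrices. The second is bounded in $|\cdot|_F$, and its entries tend to zero uniformly. The trace is therefore $o(N)$. Thus $U_0\approx U^*$, and $U_0\sim U$.

(d) Put $E=(aI+Q)^{-1}$ and $F=(Q^{-1}-E)^{1/2}$. Both are local, and $F\succeq cI$. We have $(A+Q)^{-1}=E+FUF$ for some $U\in\mathcal S[0,1]$. Take $U_0$ from (c), and set $L=(E+FU_0F)^{-1}-Q$.

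(e) By Jensen's inequality, $|\operatorname{tr}(T\Gamma)|\le C\sum_j\|\Gamma e_j\|_4^\theta=o(N)$. If $T$ is bounded, take $u$ proportional to the part of row $i$ with entries at most $\delta$ in modulus. This gives
$$\sum_jT_{ij}^2\,\mathbf 1\{|T_{ij}|\le\delta\}\le C\delta^{\theta/2}.$$
The remaining entries form a $C\delta^{-2}$-sparse matrix. ∎

## 5 The Main Estimate

Let $J\in\mathcal S[0,C]$, and let $\rho$ be smooth with $c\le\rho''\le C$ and $|\rho'''|\le C$. Consider the probability measure on $\mathbb R^N$
$$\mu_h(dx)\propto\exp\Big(h\cdot x-\tfrac12x^\top Jx-\sum_i\rho(x_i)\Big)dx.\tag{6}$$
The field $h=h(\omega)$ is a $C^1$ function of a standard Gaussian vector $\omega$, with $\|\nabla h\|\le C$.

Let $S$ be the covariance of $\mu_h$. By the Brascamp–Lieb and Cramér–Rao inequalities, $S$ and $S^{-1}$ are bounded. Put
$$M=\mathbb ES,\qquad Q=M^{-1}-J,\qquad Z=M^{-1}(S-M)M^{-1}.$$
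For a random vector $f$ and a random linear map $F$, write
$$\|f\|_*=(\mathbb E\|f\|_4^4)^{1/4},\qquad\|F\|_*=\big(\mathbb E\operatorname{tr}[(FF^*)^2]\big)^{1/4}.$$

The next lemma says that the response of $\mu_h$ to a perturbation is delocalized whenever its average is.

**Lemma 5.1.** *There is $\theta\in(0,1)$, depending only on the constants above, with the following property. Let $u$ be deterministic and let $f=f(\omega)$ be $C^1$, with $\|u\|\le1$, $\|f\|\le C$ and $\|u\|_4+\|\nabla f\|_*\le\eta\le C$. Let $\beta$ be the deterministic vector for which $\bar v=S(f+\beta)$ has mean $u$. Then*
$$\|\bar v\|_*+\|\nabla\bar v\|_*+\|\beta+\mathbb Ef-Ju\|_4\le C\eta^\theta.$$

*Proof.* We introduce a damping parameter $\lambda$, prove the estimate for large $\lambda$, and continue it analytically to $\lambda=0$.

**The response operator.** Let $W$ be a two-sided Brownian motion independent of $\omega$. Let $x_t$ be the stationary solution of
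$$dx_t=(h-Jx_t-\rho'(x_t))\,dt+\sqrt2\,dW_t.$$
Given $\omega$, each $x_t$ has law $\mu_h$. Put $D_t=\operatorname{diag}\rho''(x_t)$, and fix $c_0>0$ with $D_t\succeq c_0I$.

Let $\Phi_{t,s}$ be the propagator of $\dot v=-(J+D_t)v$, so that $\|\Phi_{t,s}\|\le e^{-c_0(t-s)}$. For $\operatorname{Re}\lambda>-c_0$, define
$$(\mathcal G_\lambda f)_t=\int_{-\infty}^te^{-\lambda(t-s)}\Phi_{t,s}f_s\,ds.$$
This process solves $\dot v+(J+D_t+\lambda)v=f_t$, and it is holomorphic in $\lambda$.

The derivative of $x_0$ with respect to $h$ in a direction $f$ is $(\mathcal G_0f)_0$. The derivative of the mean of $\mu_h$ is $S$. Therefore
$$\mathbb E[(\mathcal G_0f)_0\mid\omega]=Sf\qquad\text{for }f=f(\omega).\tag{7}$$

From now on, $\nabla$ is the Malliavin derivative in $(\omega,W)$. The linearized equation for $x_t$ gives $\|\nabla x_t\|\le C$. All differentiations are justified by starting the dynamics at a finite time and sending that time to $-\infty$, using the exponential decay of $\Phi$.

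**Prescribing the mean.** Define the matrix $R_\lambda$ by $R_\lambda b=\mathbb E(\mathcal G_\lambda b)_0$ for deterministic $b\in\mathbb C^N$. The process $v=\mathcal G_\lambda b$ is stationary, so $\mathbb Ev_t$ and $\mathbb E\|v_t\|^2$ are constant. Differentiating them gives
$$b=\mathbb E(J+D_0+\lambda)v_0,\qquad\operatorname{Re}\,b^*R_\lambda b\ge(c_0+\operatorname{Re}\lambda)\,\mathbb E\|v_0\|^2.$$
It follows that $\|R_\lambda^{-1}\|\le(C+|\lambda|)^2/(c_0+\operatorname{Re}\lambda)$.

Now set
$$v^\lambda=\mathcal G_\lambda(f+\beta_\lambda),\qquad\beta_\lambda=R_\lambda^{-1}\big(u-\mathbb E(\mathcal G_\lambda f)_0\big).$$
This process is stationary, has mean $u$, and is holomorphic in $\lambda$. On compact subsets of the half-plane, $\|v_t^\lambda\|\le C$ almost surely.

**Large damping.** Differentiating the equation for $v^\lambda$ gives
$$\nabla v^\lambda=\mathcal G_\lambda\big(\nabla f-\operatorname{diag}(v^\lambda)\operatorname{diag}(\rho'''(x))\nabla x\big).$$
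The Schatten 4-norm of $\operatorname{diag}(v)$ is $\|v\|_4$. By Minkowski's inequality and stationarity,
$$\|\nabla v_0^\lambda\|_*\le\frac{\eta+C\|v_0^\lambda\|_*}{c_0+\operatorname{Re}\lambda}.\tag{8}$$

Apply the Gaussian Poincaré inequality in $L^4$ to each coordinate of $v_0^\lambda$. Since $\sum_i(FF^*)_{ii}^2\le\operatorname{tr}[(FF^*)^2]$, we obtain
$$\|v_0^\lambda-u\|_*\le C\|\nabla v_0^\lambda\|_*.$$
Together with (8), this shows that $\|v_0^\lambda\|_*\le C\eta$ on the disc $|\lambda-\lambda_0|\le1$, for a sufficiently large constant $\lambda_0$.

**Continuation.** On the disc $|\lambda-\lambda_0|\le\lambda_0+c_0/2$, we have $\|v_0^\lambda\|_*\le C$, because $\|\cdot\|_4\le\|\cdot\|$. Apply Hadamard's three-circles theorem to the Banach-valued function $\lambda\mapsto v_0^\lambda$, with radii $1$, $\lambda_0$ and $\lambda_0+c_0/2$. It gives $\|v_0^0\|_*\le C\eta^\theta$. By (8), also $\|\nabla v_0^0\|_*\le C\eta^\theta$.

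By (7), $\beta_0=\beta$ and $\bar v=\mathbb E[v_0^0\mid\omega]$. Jensen's inequality gives the first two bounds. Averaging the equation for $v^0$ gives $\beta+\mathbb Ef-Ju=\mathbb E[D_0v_0^0]$, which proves the third. ∎

**Lemma 5.2.** *The sequence $Q$ is local, and $\mathbb E[Z\Gamma Z]\approx0$ for every symmetric diffuse $\Gamma$.*

*Proof.* Apply Lemma 5.1 with $f=0$, so that $\beta=M^{-1}u$. It gives
$$\|Qu\|_4\le C\|u\|_4^\theta,\qquad\|\nabla(SM^{-1}u)\|_*\le C\|u\|_4^\theta.$$
By the first bound and Lemma 4.1(e), $Q$ is local.

Let $Y=\mathbb E[Z\Gamma Z]$, which is symmetric and bounded, and let $f=M^{-1}YZu$. This vector is bounded and centered. By the second bound, $\|\nabla f\|_*\le C\|u\|_4^\theta$. Apply Lemma 5.1 to this $f$, with prescribed mean zero. The corresponding vector $\beta$ is
$$-M^{-1}\mathbb E[Sf]=-M^{-1}\mathbb E[(S-M)f]=-\mathbb E[ZYZ]\,u.$$
Hence $\|\mathbb E[ZYZ]u\|_4\le C\|u\|_4^{\theta^2}$. By Lemma 4.1(e),
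$$\|Y\|_F^2=\operatorname{tr}\big(\mathbb E[ZYZ]\,\Gamma\big)=o(N).\qquad∎$$

## 6 Proofs for Linear Regression

### 6.1 Proof of Theorem 2.1

Data processing gives $M(A)\succeq M(aI)\succeq cI$. Comparison with the best linear estimator gives $M(A)\preceq(A+\lambda^*I)^{-1}$. Thus $Q(A)\in\mathcal S[\lambda^*,C]$.

**Part 1.** We transfer Lemma 5.2 to the posterior of $w$. Split the noise as $\varepsilon=\sqrt\tau X\xi+\tilde\varepsilon$, with independent $\xi\sim\mathcal N(0,I)$ and $\tilde\varepsilon\sim\mathcal N(0,I-\tau XX^\top)$. Put $\tilde w=w+\sqrt\tau\xi$, so that $y=X\tilde w+\tilde\varepsilon$.

Let $e^{-\rho}$ be the density of $\tilde w_1$. Then
$$\rho''(x)=\tau^{-1}-\tau^{-2}\operatorname{Var}(w_1\mid\tilde w_1=x)\in[c,\tau^{-1}].$$
The conditional laws of $w_1$ given $\tilde w_1$ are exponential tilts of one another, and all have bounded variance. They are therefore uniformly sub-Gaussian about their means. Their third cumulants equal $-\tau^3\rho'''$, so $\rho'''$ is bounded.

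The posterior of $\tilde w$ has the form (6), with $J=A(I-\tau A)^{-1}$ and $h=J\tilde w+J^{1/2}z$ for a standard Gaussian $z$. Each $\tilde w_j$ is a smooth Lipschitz function of a standard Gaussian, by the contraction theorem of Caffarelli (2000). So Section 5 applies. We mark its quantities with tildes.

The vector $\sqrt\tau\xi-\tau X^\top\varepsilon$ is independent of $(w,\varepsilon)$ and has covariance $\tau(I-\tau A)$. It equals $\tilde w-(I-\tau A)w-\tau X^\top y$. Hence, with $S=\operatorname{Cov}(w\mid y)$,
$$\tilde S=(I-\tau A)S(I-\tau A)+\tau(I-\tau A).\tag{9}$$
In particular, $S$ is bounded. Writing $M=M(A)$ and $Q=Q(A)$, we deduce
$$\tilde M=(I-\tau A)M(I+\tau Q),\qquad\tilde Q=Q(I+\tau Q)^{-1},\qquad Z=(I+\tau Q)\tilde Z(I+\tau Q).$$

Since $Q$ is bounded, it is a continuous function of $\tilde Q$ on a fixed compact interval. So $Q$ is local, by Lemmas 5.2 and 4.1(a). By Lemmas 5.2 and 4.1(b), also
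$$\mathbb E[Z\Gamma Z]\approx0\quad\text{for every symmetric diffuse }\Gamma.\tag{10}$$
Finally, (3) shows that $Q(\cdot)$ is Lipschitz on $\mathcal S[0,a]$ for the norm $|\cdot|_F$.

**Part 2.** Now let $Q=Q(L)$ and $\Gamma=(A+Q)^{-1}-(L+Q)^{-1}$. For $t\in[0,1]$, define $A_t$ by
$$(A_t+Q)^{-1}=(L+Q)^{-1}+t\Gamma.$$
The right side lies between $(aI+Q)^{-1}$ and $Q^{-1}$, so $A_t\in\mathcal S[0,a]$. Also $\dot A_t=-(A_t+Q)\Gamma(A_t+Q)$.

Let $M_t,Q_t,Z_t$ belong to the design $A_t$. Since $M_t(A_t+Q)=I-M_t(Q_t-Q)$, we have
$$|M_t\dot A_tM_t+\Gamma|_F\le C|Q_t-Q|_F.$$
By (3) and the boundedness of $Z_t$,
$$|\dot Q_t|_F\le|\mathbb E[Z_t\Gamma Z_t]|_F+C|Q_t-Q|_F.\tag{11}$$
The first term is bounded, and tends to zero for each $t$ by (10). Since $Q_0=Q$, Gronwall's inequality and dominated convergence give $\sup_t|Q_t-Q|_F\to0$.

Taking $t=1$ proves the claims about $Q(A)$, $M(A)$ and $R^*$. For the mutual information, (1) gives
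$$\frac d{dt}\Big[\mathcal I(A_t)-\tfrac12\log\det(A_t+Q)\Big]=\tfrac12\operatorname{tr}\big[\dot A_t\big(M_t-(A_t+Q)^{-1}\big)\big]=o(p),$$
uniformly in $t$.

**Part 3.** By part 1 and Lemma 4.1(d), along a subsequence there is a local $L\in\mathcal S[0,a]$ with $(L+Q(A))^{-1}\sim(A+Q(A))^{-1}$. This is (2) with the roles of $A$ and $L$ exchanged. Part 2 gives $Q(L)\approx Q(A)$, so $L$ solves (2).

If $L$ and $L'$ are local solutions, then $Q(L)\approx Q(A)\approx Q(L')$. The difference $(L+Q(A))^{-1}-(L'+Q(A))^{-1}$ is then both local and diffuse. Hence $L\approx L'$. ∎

### 6.2 Proof of Corollary 2.2

If no $\delta$ worked, a sequence of counterexamples with $\Delta\to0$ would contradict part 2 of the theorem.

Fix such a $\delta$. If no $k$ worked, we could choose for each $k$ a design for which no $k$-sparse $L$ has $\Delta\le\delta$. Along a subsequence, part 3 gives a local solution of (2). By Lemma 4.1(a), this solution can be approximated arbitrarily well by matrices in $\mathcal S[0,a]$ of fixed sparsity. Since $Q(\cdot)$ is Lipschitz, a good enough approximant eventually has $\Delta\le\delta$. This is a contradiction. ∎

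### 6.3 Proof of Proposition 2.3

Let $L_t$ interpolate linearly between $L$ and $L_\Lambda\oplus L_{\Lambda^c}$. Then $L_t\in\mathcal S[0,a]$, and $\dot L_t$ is supported on indices at distance at least $r$ from $i$.

Let $E$ be diagonal, with $E_{jj}=\exp(\epsilon\min\{\operatorname{dist}(i,j),r\})$. Schur's test gives $\|EL_tE^{-1}-L_t\|\le ka(e^\epsilon-1)$. Take $\epsilon=c/k$ with $c$ small. Conjugation by $E$ then keeps $(I-\tau L_t)^{-1}$ bounded, and changes $J=L_t(I-\tau L_t)^{-1}$ by at most $c_0/2$ in norm.

The matrix $E$ commutes with the diagonal matrices $D$ of Section 5. So the conjugated propagator still decays at rate $c_0/2$. By (7) and (9), $\|ES_tE^{-1}\|\le C$, where $S_t$ is the posterior covariance for $L_t$. Thus $\|\dot L_tS_te_i\|\le Ce^{-\epsilon r}$. Integrating the second identity in (1) finishes the proof. ∎

### 6.4 Proof of Corollary 2.4

By Lemma 4.1(a), the hypothesis extends to local $Q\in\mathcal S[c,C]$. Apply it to $Q=Q(A')$ and to $Q+tY$, with $Y$ symmetric and local and $t$ small. Taylor's theorem gives
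$$\big|t\operatorname{tr}Y[(A+Q)^{-1}-(A'+Q)^{-1}]\big|\le Ct^2p+o(p).$$
Letting $t\to0$ and using Lemma 4.1(b), we see that $L=A'$ solves (2). Now apply Theorem 2.1. ∎

### 6.5 Proof of Corollary 2.5

A solution $\kappa$ exists by the intermediate value theorem. Put $Q=Q(\kappa\Sigma)$, which is deterministic, and $G=(A+Q)^{-1}$.

Theorem 1 of Rubio and Mestre (2011) implies that, for deterministic unit vectors $u,u'$,
$$u^\top[G-(\kappa'\Sigma+Q)^{-1}]u'\to0\quad\text{almost surely},$$
where $\kappa'$ is the unique positive solution of $1/\kappa'=1+n^{-1}\operatorname{tr}\Sigma(\kappa'\Sigma+Q)^{-1}$. By our choice of $\kappa$, we have $\kappa'=\kappa$. Hence the largest entry of $\mathbb EG-(\kappa\Sigma+Q)^{-1}$ tends to zero, and this matrix is diffuse.

Let $G^{(k)}$ be the resolvent with the row $x_k$ of $X$ removed. Then
$$|G_{ij}-G_{ij}^{(k)}|\le|e_i^\top G^{(k)}x_k|\,|e_j^\top G^{(k)}x_k|,$$
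and the right side has fourth moment $O(n^{-4})$. Burkholder's inequality gives $\mathbb E|G_{ij}-\mathbb EG_{ij}|^4\le Cn^{-2}$.

Therefore $\Delta(A,\kappa\Sigma)\to0$ in probability. Also $\|A\|\le a$ with probability tending to one, since $n^{-1/2}\|U\|\to1+\sqrt\gamma$. Corollary 2.2 gives $R^*(X)=1+n^{-1}\operatorname{tr}\Sigma G+o_P(1)$. The theorem of Rubio and Mestre also holds for traces against deterministic matrices of bounded trace norm, such as $\Sigma/n$. Thus $R^*(X)=1/\kappa+o_P(1)$. ∎

## 7 Proofs for Classification

Two new issues arise. The labels are discrete, and the prior covariance changes along the interpolation. We address these first and then repeat the argument of Section 6.1.

### 7.1 Smoothing the Labels

For $0<\sigma\le1/2$, a *$\sigma$-label* is a binary label plus $\sigma^2x_i+\sigma z_i'$, with $z_i'$ standard Gaussian. Given $x_i=x$, its density is $e^{xy-\psi(x)}\nu(y)$. Here
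$$\psi(x)=\log(1+e^x)+\sigma^2x^2/2,\qquad\nu=\varphi_0+\varphi_1,$$
and $\varphi_k$ is the $\mathcal N(k,\sigma^2)$ density. The case $\sigma=0$ means binary labels.

For a reference problem with $\sigma$-labels, define
$$g=\nabla_m\log p(y\mid m)=\mathbb E[y-\psi'(x)\mid m,y],\qquad G=-\nabla_m^2\log p(y\mid m).$$
As before, put $T=\mathbb Egg^\top=\mathbb EG$ and $\Omega=T^{-1}-B$.

**Lemma 7.1.** *Uniformly in $\sigma\in[0,1/2]$,*
$$0\preceq G\preceq(B+2I)^{-1},\qquad T\succeq cI,\qquad\Omega\in\mathcal S[2,C].$$
*Let $(g,\Omega)$ belong to $(V,B)$ with binary labels, and $(g',\Omega')$ to $(V+\sigma^2I,B+\sigma^2I)$ with $\sigma$-labels. Then $\mathbb E\|g-g'\|^2\le C\sigma n$ under a suitable coupling, and $|\Omega-\Omega'|_F\le C\sqrt\sigma$.*

*Proof.* Prékopa's theorem gives $G\succeq0$. For $B\succ0$, the posterior mean of $x$ is $m+Bg$, and its posterior covariance is
$$S=B-BGB.\tag{12}$$
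Since $\psi''\le1/2$, the Cramér–Rao inequality gives $S\succeq(B^{-1}+I/2)^{-1}$. This is equivalent to $G\preceq(B+2I)^{-1}$. Singular $B$ follows by continuity.

Differentiating $\mathbb E[y\mid m]$ gives $\mathbb Egy^\top=\operatorname{diag}\mathbb E\psi''(x_i)\succeq cI$. Also $\mathbb Eg=0$, and $\operatorname{Cov}(y)\preceq CI$ by the Gaussian Poincaré inequality. Cauchy–Schwarz now gives $T\succeq cI$. The bounds on $\Omega$ follow.

To couple the problems, write $x=m+B^{1/2}z$. Use the same $z$ in both, add independent $\mathcal N(0,\sigma^2I)$ noise to $m$, and draw the binary labels from common uniform variables. Then
$$\mathbb E\|m-m'\|^2+\mathbb E\|y-y'\|^2\le C\sigma n,\qquad\|B^{1/2}-B'^{1/2}\|\le\sigma.$$

The two posteriors of $z$ have the form $\mu\propto e^{-F}$ and $\mu'\propto e^{-F'}$, with $F$ and $F'$ both 1-strongly convex. Here
$$\nabla F(z)=z-B^{1/2}\big(y-s(m+B^{1/2}z)\big),$$
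and $\nabla F'$ has the same form, with primed data and $\psi'$ in place of $s$. The Talagrand and logarithmic Sobolev inequalities (Otto and Villani, 2000) give
$$W_2^2(\mu,\mu')\le\int\|\nabla F-\nabla F'\|^2\,d\mu.$$
The right side has expectation at most $C\sigma n$. Since $s$ is Lipschitz and $\psi'(x)=s(x)+\sigma^2x$, we get $\mathbb E\|g-g'\|^2\le C\sigma n$.

Finally, $\|T-T'\|_F\le(\|T\|^{1/2}+\|T'\|^{1/2})(\mathbb E\|g-g'\|^2)^{1/2}$. This gives the bound on $\Omega-\Omega'$. ∎

In the rest of this subsection and in Section 7.2, $\sigma>0$ is fixed and constants may depend on it.

**Lemma 7.2.** *A $\sigma$-label can be written as $\Upsilon(x,\zeta)$, with $\zeta$ standard Gaussian, where $\Upsilon$ is smooth and $\Upsilon_x,\Upsilon_\zeta,\Upsilon_{xx},\Upsilon_{x\zeta}$ are bounded.*

*Proof.* Let $\Phi_k$ be the distribution function of $\varphi_k$, and let $\Phi,\varphi$ refer to the standard Gaussian. Write $s=s(x)$ and $F_x=(1-s)\Phi_0+s\Phi_1$. Set $\Upsilon=\sigma^2x+t$, where $F_x(t)=\Phi(\zeta)$. Then $t-1\le\sigma\zeta\le t$.

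For $t\le0$, the bounds on Mills' ratio give $F_x'(t)/F_x(t)\ge c(1+|t|)$ and $\varphi(\zeta)/\Phi(\zeta)\le C(1+|t|)$. So $\partial_\zeta t=\varphi(\zeta)/F_x'(t)\le C$. For $t\ge0$, use upper tails in the same way. Next,
$$\partial_xt=\chi(x,t):=\frac{\Phi_0(t)-\Phi_1(t)}{\varphi_0(t)/s+\varphi_1(t)/(1-s)}\le\frac C{1+|t|}.$$
Direct differentiation gives $|\chi_x|\le\chi$ and $|\chi_t|\le1+C(1+|t|)\chi$. The chain rule finishes the proof. ∎

Suppose that $B\succeq cI$. The posterior of $x$ then has the form (6), with $J=B^{-1}$, $\rho=\psi$ and $h=B^{-1}m+y$. By Lemma 7.2, $h$ is a Lipschitz function of a standard Gaussian vector. Equation (12) gives $M=BT\Omega$, and hence
$$Q=\Omega^{-1},\qquad\widehat Z:=T^{-1}(G-T)T^{-1}=-\Omega Z\Omega.$$
Lemmas 5.2 and 4.1 now show that
$$\Omega\text{ is local, and }\mathbb E[\widehat Z\Gamma\widehat Z]\approx0\text{ for every symmetric diffuse }\Gamma.\tag{13}$$

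### 7.2 Changing the Prior Covariance

Parametrize a reference problem by $B$ and its total covariance $P=V+B$. Let $\mathcal H(P,B)$ be the differential entropy of $y$ given $m$.

For $0\prec B\prec P$, observing $m$ is equivalent to observing $x\sim\mathcal N(0,P)$ through a Gaussian channel with $J=B^{-1}-P^{-1}$. The chain rule gives
$$\mathcal H=I(x;m\mid y)-I(x;m)+\text{a function of }P.$$
Apply (1), with and without conditioning on $y$, and use (12). At fixed $P$, we obtain
$$d\mathcal H=\tfrac12\operatorname{tr}(T\,dB),\qquad dT=-\mathbb E[G\,dB\,G].\tag{14}$$

**Lemma 7.3.** *Suppose that $P\sim P'$, and that $B$, $P-B$ and $P'-B$ lie in $\mathcal S[c,C]$. Then $T(P,B)\approx T(P',B)$.*

*Proof.* For a fixed offset $m$, let $\mathcal E(m)=-\mathbb E\log p(y\mid m)$, where $y_i=\Upsilon(x_i,\zeta_i)$ and $x=m+B^{1/2}z$. Let $\bar x$ be the posterior mean of $x$. Since the score in $m$ has mean zero,
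$$\partial_i\mathcal E(m)=-\mathbb E[\Upsilon_x(x_i,\zeta_i)\,\ell_i],\qquad\ell_i=\partial_{y_i}\log p(y\mid m)=\bar x_i+(\log\nu)'(y_i).$$
We have $\mathbb E\ell_i^2\le\sigma^{-2}$, because $y_i$ contains independent Gaussian noise of variance $\sigma^2$. The function $(\log\nu)''$ is bounded.

Differentiate in $m$ along a direction $u$ with $\|u\|\le1$, keeping $(z,\zeta)$ fixed. Then
$$\partial_u\bar x=S(f+B^{-1}u),\qquad f_i=\Upsilon_x(x_i,\zeta_i)u_i.$$
This vector has mean $u$, because $\mathbb E\bar x=m$. By Lemma 7.2, $\|f\|\le C$ and $\|\nabla f\|_*\le C\|u\|_4$. Lemma 5.1, with $\omega=(z,\zeta)$, therefore gives $\|\partial_u\bar x\|_*\le C\|u\|_4^\theta$.

All other terms in $\partial_u\partial_i\mathcal E$ are bounded by $C|u_i|$. Hence
$$\|\nabla^2\mathcal E(m)u\|_\infty\le C\|u\|_4^\theta,\quad\text{uniformly in }m.$$
Let $m_t\sim\mathcal N(0,tP+(1-t)P'-B)$. Gaussian interpolation and Lemma 4.1(e) give
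$$\mathcal D(B):=\mathcal H(P,B)-\mathcal H(P',B)=\tfrac12\int_0^1\operatorname{tr}\big[\mathbb E\nabla^2\mathcal E(m_t)\,(P-P')\big]dt=o(n).$$

Put $Y=T(P,B)-T(P',B)$, which is bounded. For a small constant $\epsilon>0$, the same argument gives $\mathcal D(B+\epsilon Y)=o(n)$. On the other hand, by (14) and the boundedness of $G$,
$$\mathcal D(B+\epsilon Y)-\mathcal D(B)\ge(\epsilon/2-C\epsilon^2)\|Y\|_F^2.$$
So $Y\approx0$. ∎

### 7.3 Proof of Theorem 3.1

**Part 1.** The bounds are in Lemma 7.1. By that lemma and (13), $\Omega(0,K)$ is within $C\sqrt\sigma$ of a local sequence for every $\sigma$. So it is local.

**Part 2: comparison.** We prove a statement for any two reference problems $(V_0,B_0)$ and $(V_1,B_1)$. Let $P_0,P_1$ be their total covariances, and put $\Omega=\Omega(V_0,B_0)$. Suppose that $P_0\sim P_1$ and that
$$\Gamma=(B_1+\Omega)^{-1}-(B_0+\Omega)^{-1}$$
is diffuse. We claim that $\Omega(V_1,B_1)\approx\Omega$.

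Define $B_t$ by $(B_t+\Omega)^{-1}=(B_0+\Omega)^{-1}+t\Gamma$, and put $P_t=(1-t)P_0+tP_1$. By the operator convexity of the inverse,
$$0\preceq B_t\preceq(1-t)B_0+tB_1\preceq P_t.$$

Fix $\sigma>0$ and an integer $k$ with $\|P_1-P_0\|/k\le\sigma^2/2$. At time $t$, consider the problem with $\sigma$-labels, residual covariance $B_t+\sigma^2I$, and total covariance $P_{\lfloor kt\rfloor/k}+2\sigma^2I$. Its offset covariance is at least $\sigma^2I/2$. Let $T_t,\Omega_t,\widehat Z_t$ belong to this problem.

The path $\Omega_t$ can jump only at the $k$ times $j/k$. By Lemma 7.3, each jump tends to zero in $|\cdot|_F$. Between jumps, (14) gives $\dot\Omega_t=\mathbb E[\widehat Z_t(T_t\dot B_tT_t)\widehat Z_t]$. Since
$$T_t(B_t+\Omega)=I-T_t(\Omega_t+\sigma^2I-\Omega),$$
we obtain, as in (11),
$$|\dot\Omega_t|_F\le|\mathbb E[\widehat Z_t\Gamma\widehat Z_t]|_F+C\big(|\Omega_t-\Omega|_F+\sigma^2\big).$$
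By Lemma 7.1, this constant $C$ does not depend on $\sigma$. The first term is bounded, and tends to zero for each $t$ by (13).

Lemma 7.1 also shows that $\Omega_0$ is within $C\sqrt\sigma$ of $\Omega$, and $\Omega_1$ is within $C\sqrt\sigma$ of $\Omega(V_1,B_1)$. Gronwall's inequality gives
$$\limsup|\Omega(V_1,B_1)-\Omega|_F\le C\sqrt\sigma.$$
Letting $\sigma\to0$ proves the claim. With $(V_0,B_0)=(V,B)$ and $(V_1,B_1)=(0,K)$, it gives $\Omega(0,K)\approx\Omega$.

**Part 2: the error rate.** Let $\bar w=X^\top g$. Let $e,e'$ be the deviations from $\bar w$ of two conditionally independent posterior samples of $w$. By (4),
$$n^{-1}\mathbb E\,\bar w^\top\Sigma\bar w=q+o(1),\qquad n^{-1}\mathbb E\,e^\top\Sigma e=r+o(1).$$

Both quadratic forms concentrate. To see this, write $Xw=K^{1/2}z$, with $z$ standard Gaussian and jointly Gaussian with $w$. By Lemmas 7.1 and 7.2, $(w,g)$ is within $C\sqrt{\sigma n}$ in $L^2$ of a $C_\sigma$-Lipschitz function of a standard Gaussian vector. So $n^{-1/2}\|\Sigma^{1/2}\bar w\|$ and $n^{-1/2}\|\Sigma^{1/2}(w-\bar w)\|$ have variance at most $C\sigma+C_\sigma'/n$, for every $\sigma$.

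The posterior covariance of $w$ is at most $I$, by the Brascamp–Lieb inequality. Hence $n^{-1}e^\top\Sigma e'$ and $n^{-1}e^\top\Sigma\bar w$ tend to zero in $L^2$. It follows that $(x_0\cdot\bar w,\,x_0\cdot e,\,x_0\cdot e')$ is asymptotically Gaussian with covariance $\operatorname{diag}(q,r,r)$. Expanding the square with the two samples, we get
$$\mathbb E\Big(\mathbb P(y_0=1\mid x_0,y)-\mathbb E_\xi\,s(x_0\cdot\bar w+\sqrt r\,\xi)\Big)^2\to0.$$
The Bayes error is the expected minimum of the two predictive probabilities. Since $s$ is increasing and $s(-x)=1-s(x)$, the stated formula follows.

**Part 3.** Let $\Omega=\Omega(0,K)$ and $T=(K+\Omega)^{-1}$. By part 1 and Lemma 4.1(d), along a subsequence there is a local $B\in\mathcal S[0,a]$ with $E:=(B+\Omega)^{-1}\sim T$. With $\Gamma=T-E$, the resolvent identity gives
$$K-B=T^{-1}-E^{-1}=E^{-1}\Gamma T^{-1}\Gamma E^{-1}-E^{-1}\Gamma E^{-1}.$$
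The first term on the right is bounded and positive semidefinite. The second is diffuse, because $E^{-1}$ is local. By Lemma 4.1(c), along a further subsequence there is a local $V\succeq0$ with $V\sim K-B$.

Apply the comparison with $(V_0,B_0)=(0,K)$ and $(V_1,B_1)=(V,B)$. It gives $\Omega(V,B)\approx\Omega$, so $(V,B)$ solves (5).

Any local solution has $\Omega(V,B)\approx\Omega(0,K)$, by part 2. By Lemma 4.1(b), the second equation in (5) then determines $B$ up to $\approx$, and the first determines $V$. ∎
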